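# Kripke Complete Predicate Logics via Counterpart Relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which intermediate logics, and which normal extensions of $S4$, have a Kripke complete least predicate extension. Apart from the extensions of $S5$, only four intermediate and three modal examples seem to have been known. We show that there are continuum many of each kind. The proof uses *anchored models*: these are Henkin models tied by partial counterpart relations to finitely many other models. We then prove that no algorithm decides whether a given propositional axiom yields a Kripke complete predicate logic, either over intuitionistic logic or over $S4$.

## 1. Introduction

Every intermediate propositional logic $L$ has a least predicate extension $QL$, obtained by adding all first-order instances of the theorems of $L$ to intuitionistic predicate logic. The same construction applies to normal extensions of $S4$. The standard semantics for these systems is given by *predicate Kripke frames* $(W,\le,D)$, where $(W,\le)$ is a preorder and the nonempty domains $D_w$ satisfy
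$$w\le v\ \Rightarrow\ D_w\subseteq D_v .$$
Such a frame validates $QL$ exactly when $(W,\le)$ validates $L$. One therefore wants to know *for which $L$ the logic $QL$ is complete for this semantics*. The study of this problem goes back to Ono [13, 14]. Accounts of it can be found in [6, 19], and the identification of the complete logics is still listed as a main line of research in [17].

Positive answers are scarce. Besides intuitionistic logic $IPC$ and classical logic $CPC$, completeness is known for
$$KC=IPC+\neg p\vee\neg\neg p,\qquad LC=IPC+(p\to q)\vee(q\to p),$$
see [4, 2]. On the modal side, leaving aside the extensions of $S5$, it is known for $S4$, $S4.2$ and $S4.3$, see [6, 4, 3]. We know of no other example in these two lattices.

Negative answers abound. Ghilardi [7] found necessary conditions that rule out many familiar systems. In particular, if $L\supseteq S4$ and $QL$ is Kripke complete, then $L\supseteq S5$ or $L\subseteq S4.3$. Further incomplete logics appear in [20] and, outside the extensions of $S4$, in [16]. These results leave two questions. *Are there more complete logics than the sporadic ones above, and if so how many? Is there an effective criterion for completeness?*

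One way to recover completeness is to change the logic. With the constant domain axiom, large classes of intermediate logics become complete [18]. Another way is to change the semantics. If preorders are replaced by categories, then $QL$ is complete for every canonical intermediate logic $L$ [8], in the spirit of Joyal's representation of a theory over its category of models [11]. Neither approach answers our questions. The difficulty is to pass from a category of models to a *preorder* that still validates $L$. Unravelling into a tree loses the axioms of $L$, and so does ordering Henkin models by inclusion.

Our approach has a point of resemblance with that of Ghilardi and Marquès [9], who build on the counterpart semantics of [10]. In their version of Joyal's construction, two models are connected by a *relation* $R$ rather than by a homomorphism. The essential requirement is continuity:
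$$\bar a\,R\,\bar b\ \text{ and }\ N\models\varphi(\bar b)\quad\Rightarrow\quad M\models\Diamond\varphi(\bar a).\tag{1}$$
Such a relation may be partial, so $M$ can be connected to $N$ even though some individuals of $M$ have no counterpart in $N$.

In [9] these relations are the edges of the semantics. Here similar relations occur *inside the worlds*. A world will be a model together with finitely many other models, its anchors, and counterpart relations to the anchors will govern its eventual future. Partiality lets a world introduce its own existential witnesses while being tied to several mutually incompatible anchors. The resulting structure is an ordinary predicate Kripke frame.

In this way we answer both questions.

- Continuum many intermediate logics, and continuum many logics between $S4$ and $S4.2$, have a strongly Kripke complete least predicate extension (Theorems 4.1 and 4.10). Among them are Maksimova's weakenings $ND_k$ of the Kreisel–Putnam logic.
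- It is undecidable whether $Q(IPC+\varphi)$ is Kripke complete, and likewise for $Q(S4+\varphi)$ (Theorem 6.1).

Beyond textbook material, the proofs rely only on a theorem of Erdős and a theorem of Shehtman, both stated below.

The plan is the following. Section 2 recalls predicate extensions and Henkin models. Section 3 introduces a family of axioms indexed by hypergraphs, and Section 4 proves completeness for them. Section 5 supplies a tool for proving incompleteness. Section 6 combines the two sides into the undecidability theorem, and Section 7 lists some remaining problems.

**Notations.** A *frame* is a preorder, and ${\uparrow}w$ is the set of points $v\ge w$. Two points are *compatible* if they have a common upper bound. The *fork* is the three-point poset with a root and two maximal points. We read $\neg\varphi$ as $\varphi\to\bot$.

## 2. Background on Predicate Extensions

We refer to [1, 6] for the standard facts recalled in this section. Our language has countably many predicate letters of each arity, the nullary ones being the propositional variables. It has no equality and no function symbols. Individual constants come from a fixed set $C$ of cardinality $\aleph_1$, and they behave like free variables in derivations.

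For a normal extension $L$ of $S4$, the logic $QL$ is axiomatized by the instances of $L$ and the classical quantifier axioms, with modus ponens, generalization and necessitation. The Gödel translation $\varphi\mapsto\varphi^\Box$ puts $\Box$ in front of predicate atoms, implications and universal quantifiers. For an intermediate logic $L$ we put $\tau L=S4+\{\alpha^\Box\mid\alpha\in L\}$. We use the following facts.

- $L$ and $\tau L$ have the same frames.
- $\tau(IPC+\Gamma)=S4+\{\alpha^\Box\mid \alpha\in\Gamma\}$.
- If $\varphi\in QL$, then $\varphi^\Box\in Q\tau L$.
- In a modal Kripke model, $\varphi^\Box$ holds exactly where $\varphi$ is forced in the intuitionistic model that interprets each atom $P(\bar a)$ as $\Box P(\bar a)$.

A pair $(\Gamma,\Delta)$ of sets of sentences is *consistent* if no implication $\bigwedge\Gamma_0\to\bigvee\Delta_0$ is provable with $\Gamma_0\subseteq\Gamma$ and $\Delta_0\subseteq\Delta$ finite. The logic $QL$ is *Kripke complete* if each of its non-theorems is refuted in a Kripke model whose frame validates $L$. It is *strongly Kripke complete* if, for every consistent pair of countable sets $(\Gamma,\Delta)$, some world of such a model makes all of $\Gamma$ true and all of $\Delta$ false.

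### 2.1. Henkin models and their types

Fix an intermediate logic $L$ and let $\Lambda$ be either $QL$ (the *intuitionistic case*) or $Q\tau L$ (the *modal case*). Provability and consistency refer to $\Lambda$. A *$D$-sentence* is a sentence whose constants lie in $D\subseteq C$.

**Definition 2.1.** A *Henkin model* consists of a countably infinite set $D_M\subseteq C$ and a set $M$ of $D_M$-sentences such that:

- $M$ forms a consistent pair with the set of the remaining $D_M$-sentences;
- if $\exists x\,\varphi(x)\in M$, then $\varphi(c)\in M$ for some $c\in D_M$.

Thus $M$ is a prime theory with witnesses in the intuitionistic case, and a maximal consistent set with witnesses in the modal case. The usual Lindenbaum–Henkin construction, with witnesses chosen outside $D\cup F$, gives the following.

**Lemma 2.2.** *Let $D,F\subseteq C$ be countable and let $(\Gamma,\Delta)$ be a consistent pair of sets of $D$-sentences. Then there is a Henkin model $M$ such that $D\subseteq D_M$, $D_M\cap F\subseteq D$, $\Gamma\subseteq M$ and $\Delta\cap M=\emptyset$.*

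To handle both cases together, we call a sentence $a$ *persistent* if we are in the intuitionistic case, or if we are in the modal case and $\vdash a\to\Box a$. Persistent sentences are closed under $\wedge$ and $\vee$. They are also closed under existential quantification of constants: from $\vdash a(\bar c)\to\Box a(\bar c)$ we get $\vdash\exists\bar x\,a(\bar x)\to\Box\exists\bar x\,a(\bar x)$.

Modulo provable equivalence, the persistent $D$-sentences form a Heyting algebra $H(D)$. In the modal case its implication is $\Box(a\to b)$. In both cases $H(D)$ validates $L$, and it is a subalgebra of $H(D')$ whenever $D\subseteq D'$.

For $D\subseteq D_M$, the *type of $M$ over $D$* is the prime filter
$$\mathrm{tp}_D(M)=\{a\in H(D)\mid a\in M\}.$$
A prime filter and its complement form a consistent pair, so Lemma 2.2 shows that all types are realized:

**Lemma 2.3.** *If $D,F\subseteq C$ are countable and $p$ is a prime filter of $H(D)$, then there is a Henkin model $M$ with $D\subseteq D_M$, $D_M\cap F\subseteq D$ and $\mathrm{tp}_D(M)=p$.*

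Recall also that a proper filter of a Heyting algebra is maximal iff it contains $a$ or $\neg a$ for every $a$, and that maximal filters are prime.

## 3. Adding Hypergraph Axioms

A *hypergraph* $G=(V,E)$ is a finite set $V$ with a nonempty set $E$ of nonempty subsets of $V$, called edges. It is a *graph* if all edges have two elements.

**Definition 3.1.** Given a hypergraph $G=(V,E)$ and variables $q_i$ $(i\in V)$, we put
$$\chi_e:=\ \neg\neg\bigvee_{i\in e}q_i\to\bigvee_{i\in e}\neg q_i\qquad\text{and}\qquad\alpha_G:=\ \bigwedge_{e\in E}\chi_e\to\bigvee_{i\in V}\neg q_i .$$
For a set $\mathcal S$ of hypergraphs, $L_{\mathcal S}$ is the logic $IPC+\{\alpha_G\mid G\in\mathcal S\}$.

These axioms express a first-order property of frames.

**Proposition 3.2.** *A frame validates $\alpha_G$ iff it satisfies the following condition $(C_G)$. For every $w$ and every family $u_i\ge w$ $(i\in V)$ there are $e\in E$ and $z\ge w$ such that:*

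- *(a) $z$ is compatible with each $u_i$, $i\in e$;*
- *(b) every $z'\ge z$ is compatible with some $u_i$, $i\in e$.*

*Proof.* Assume $(C_G)$, and let $w$ fail to force $\bigvee_{i\in V}\neg q_i$. Choose $u_i\ge w$ forcing $q_i$, and take the corresponding $e$ and $z$. By (b), $z$ forces $\neg\neg\bigvee_{i\in e}q_i$. By (a), it forces no $\neg q_i$ with $i\in e$. So $w$ does not force $\chi_e$, and $\alpha_G$ is valid.

Conversely, given $w$ and the $u_i$, interpret $q_i$ as ${\uparrow}u_i$. The conclusion of $\alpha_G$ fails at $w$, so some $\chi_e$ fails there. A point $z\ge w$ that forces the premise of $\chi_e$ and not its conclusion satisfies (a) and (b). $\square$

In a finite poset it suffices to consider maximal points $u_i$. Then (a) and (b) say that the maximal points above $z$ are exactly the $u_i$ with $i\in e$.

**Example 1.** Every $\alpha_G$ belongs to $KC$, because in a directed frame we can take $z=w$. Every $\alpha_G$ is also valid in the fork. Thus each $L_{\mathcal S}$ is strictly contained in $KC$, and $\tau L_{\mathcal S}\subseteq S4.2$. $\dashv$

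**Example 2.** Let $G$ consist of a single edge $\{1,\dots,k\}$. Then $IPC+\alpha_G$ is Maksimova's logic $ND_k$ [12], axiomatized by
$$\Big(\neg p\to\bigvee_i\neg q_i\Big)\to\bigvee_i(\neg p\to\neg q_i).\tag{2}$$
Indeed, substituting $\neg\bigvee_i q_i$ for $p$ in (2) gives a formula equivalent to $\alpha_G$. Conversely, substitute $\neg p\wedge q_i$ for $q_i$ in $\alpha_G$. The premise of the resulting formula follows from the premise of (2), and its conclusion is equivalent to the conclusion of (2). $\dashv$

**Example 3.** Let $H$ be a graph with at least three vertices. The poset $F_H$ has a root, the vertices of $H$ as maximal points, and one further point for each pair $\{u,v\}$ of distinct non-adjacent vertices. The strict successors of this further point are $u$ and $v$.

No point of $F_H$ has an edge of $H$ as its set of maximal successors. Hence $(C_H)$ fails at the root, and $F_H$ refutes $\alpha_H$. $\dashv$

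**Proposition 3.3.** *Let $\mathcal S$ be a set of graphs and let $H$ be a graph with at least three vertices. Then $\alpha_H\in L_{\mathcal S}$ iff some $G\in\mathcal S$ has a homomorphism to $H$.*

*Proof.* If $f:G\to H$ is a homomorphism, substituting $q_{f(i)}$ for $q_i$ in $\alpha_G$ gives a formula that implies $\alpha_H$.

Suppose instead that $G$ has no homomorphism to $H$. We check $(C_G)$ in $F_H$. Take a point $w$ and maximal points $u_i\ge w$. Since $i\mapsto u_i$ is not a homomorphism, there is an edge $e$ such that $\{u_i\mid i\in e\}$ is a singleton or a non-adjacent pair. This set is the set of maximal successors of a point $z$ other than the root, and $z\ge w$ by the construction of $F_H$.

So if no member of $\mathcal S$ maps to $H$, then $F_H$ validates $L_{\mathcal S}$ and refutes $\alpha_H$. $\square$

We shall need an algebraic form of $(C_G)$. Its proof is a variant of the usual canonicity argument for the Kreisel–Putnam logic (see [1]).

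**Lemma 3.4.** *Let $\mathbb A$ be a Heyting algebra validating $\alpha_G$. Let $p$ be a prime filter of $\mathbb A$, and let $U_i\supseteq p$ $(i\in V)$ be maximal filters, not necessarily distinct. Then there are $e\in E$ and a prime filter $p'\supseteq p$ such that the maximal filters containing $p'$ are exactly the $U_i$ with $i\in e$.*

*Proof.* Let $\bar a$ range over $\prod_{i\in V}U_i$. Note that the value $\chi_e(\bar a)$ increases when $\bar a$ decreases.

We claim that there is an edge $e$ with $\chi_e(\bar a)\notin p$ for all $\bar a$. Otherwise, taking componentwise meets, we find a single $\bar a$ with $\chi_e(\bar a)\in p$ for all $e$. Then $\alpha_G$ and primeness give $\neg a_i\in p\subseteq U_i$ for some $i$, contradicting $a_i\in U_i$.

Fix such an $e$. Let $J$ be the filter generated by $p$ and the elements $\neg\neg\bigvee_{i\in e}a_i$. Let $I$ be the ideal generated by the elements $\bigvee_{i\in e}\neg a_i$. If $J$ met $I$, then, taking meets again, there would be $c\in p$ and a single $\bar a$ with
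$$c\wedge\neg\neg\bigvee_{i\in e}a_i\ \le\ \bigvee_{i\in e}\neg a_i .$$
This would give $\chi_e(\bar a)\in p$. Hence there is a prime filter $p'\supseteq J$ disjoint from $I$.

Let $i\in e$ and $c\notin U_i$. Then $\neg c\in U_i$, so $c\le\neg\neg c\in I$ and $c\notin p'$. Thus $p'\subseteq U_i$.

Finally, suppose that a maximal filter $U\supseteq p'$ differs from all $U_i$ with $i\in e$. Choose $a_i\in U_i\setminus U$ for $i\in e$. Then $U$ contains $\neg\bigvee_{i\in e}a_i$. It also contains the negation of this element, which lies in $J$. This is impossible. $\square$

## 4. The Completeness Theorem

The aim of this section is the following result.

**Theorem 4.1.** *For every set $\mathcal S$ of hypergraphs, the logics $QL_{\mathcal S}$ and $Q\tau L_{\mathcal S}$ are strongly Kripke complete. Models with countably many worlds and individuals suffice.*

We let $\Lambda$ be one of these two logics and use the notation of §2.1. We begin with counterpart relations between Henkin models.

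**Definition 4.2.** We say that $M$ is *linked* to $N$, and write $M\rightsquigarrow N$, if
$$\mathrm{tp}_D(M)\subseteq\mathrm{tp}_D(N)\qquad\text{for } D=D_M\cap D_N .$$
We say that $N$ is an *extension* of $M$, and write $M\le N$, if moreover $D_M\subseteq D_N$.

In the modal case, $M\rightsquigarrow N$ is equivalent to saying that $\varphi\in N$ implies $\Diamond\varphi\in M$ for all $(D_M\cap D_N)$-sentences $\varphi$. This is condition (1) for the relation pairing each tuple of shared constants with itself. Extensions are the total links, and they form a preorder. Compatibility of Henkin models refers to this preorder.

The next lemma is a familiar amalgamation argument (compare [4]).

**Lemma 4.3.** *If $M\rightsquigarrow N$, then $M$ and $N$ are compatible.*

*Proof.* By Lemma 2.2 with $D=D_M\cup D_N$, it suffices to show that the persistent sentences of $M$ and $N$ are jointly consistent. Otherwise there are persistent sentences $a(\bar c)\in M$ and $b\in N$ with $\vdash a(\bar c)\wedge b\to\bot$, where $\bar c$ lists the constants of $a$ outside $D_N$.

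These constants do not occur in $b$, so $\vdash(\exists\bar x\,a(\bar x))\wedge b\to\bot$. But $\exists\bar x\,a(\bar x)$ is a persistent $(D_M\cap D_N)$-sentence belonging to $M$. Hence it belongs to $N$, a contradiction. $\square$

**Lemma 4.4.** *Let $M$ be a Henkin model and let $F\subseteq C$ be countable. In each of the following items there is an extension $N\ge M$ with $D_N\cap F\subseteq D_M$ and with the stated property.*

1. *In the modal case, if $\Box\varphi\notin M$: $\varphi\notin N$.*
2. *In the intuitionistic case, if $\varphi\to\psi\notin M$: $\varphi\in N$ and $\psi\notin N$.*
3. *In the intuitionistic case, if $\forall x\,\varphi(x)\notin M$: $\varphi(c)\notin N$ for some $c\in D_N$.*
4. *In both cases: $\mathrm{tp}_D(N)$ is a maximal filter for every $D\subseteq D_M$.*

*Proof.* For the first three items, apply Lemma 2.2 to the consistent pairs
$$(\mathrm{tp}_{D_M}(M),\{\varphi\}),\qquad(M\cup\{\varphi\},\{\psi\}),\qquad(M,\{\varphi(c)\}),$$
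where $c\notin D_M\cup F$. For the last item, extend $\mathrm{tp}_{D_M}(M)$ to a maximal filter of $H(D_M)$ and apply Lemma 2.3. The restriction of a maximal filter to a subalgebra is maximal. $\square$

**Remark 4.5.** The preorder of Henkin models is not itself a suitable frame. In the intuitionistic case, let $M$ contain $\forall x(P(x)\vee\neg P(x))$, $\exists xP(x)$ and $\exists x\neg P(x)$. Pick distinct $c,d\notin D_M$. Let $K_1\ge M$ contain $P(c),P(d)$, and let $K_2\ge M$ contain $\neg P(c),\neg P(d)$.

If $Z\ge M$ is compatible with both $K_1$ and $K_2$, then $c,d\notin D_Z$. So $Z$ has an extension containing $P(c)$ and $\neg P(d)$, and this extension is compatible with neither. Thus even the frame condition of $ND_2$ fails. We need worlds that remember which futures they are allowed to have.

**Definition 4.6.** Let $M$ be a Henkin model and let $A$ be a finite set of Henkin models. Put $D_A=\bigcup_{K\in A}D_K$. An extension $N\ge M$ is *fresh for $A$* if $D_N\cap D_A\subseteq D_M$.

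The pair $(M,A)$ is an *anchored model* if every extension of $M$ that is fresh for $A$ is compatible with some member of $A$. Its *support* is
$$S(M,A)=\{N\mid N\ge M\text{ and }N\ge K\text{ for some }K\in A\}.$$
We preorder the set $W_\Lambda$ of anchored models by
$$(M,A)\sqsubseteq(N,B)\quad\text{iff}\quad M\le N\ \text{ and }\ S(N,B)\subseteq S(M,A).$$

Supports are upward closed. They are nonempty because $M$ is a fresh extension of itself.

**Lemma 4.7.**

1. *For each Henkin model $K$, the pair $\widehat K=(K,\{K\})$ is anchored, and $w\sqsubseteq\widehat K$ whenever $K\in S(w)$.*
2. *If the supports of two anchored models meet, then they are compatible in $W_\Lambda$.*
3. *If $(M,A)$ is anchored and $N\ge M$ is fresh for $A$, then $(N,A)$ is anchored and $(M,A)\sqsubseteq(N,A)$.*

*Proof.* Every extension of $K$ is compatible with $K$, and $S(\widehat K)={\uparrow}K$. This gives the first item. For the second, if $K$ lies in both supports, then $\widehat K$ is a common upper bound.

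For the third, let $N'\ge N$ be fresh for $A$ as an extension of $N$. Then $D_{N'}\cap D_A\subseteq D_N\cap D_A\subseteq D_M$. So $N'$ is also fresh as an extension of $M$, and it is compatible with a member of $A$. The inclusion $S(N,A)\subseteq S(M,A)$ follows from $M\le N$. $\square$

We make $W_\Lambda$ into a Kripke model. The domain of $(M,A)$ is $D_M$, and an atomic sentence is true at $(M,A)$ iff it belongs to $M$. Domains expand along $\sqsubseteq$, and in the intuitionistic case atoms persist.

**Lemma 4.8.** *A $D_M$-sentence is true at $(M,A)$ iff it belongs to $M$.*

*Proof.* We argue by induction on the sentence. The operators evaluated at a single world are handled by Definition 2.1. The remaining ones are $\Box$ in the modal case, and $\to$ and $\forall$ in the intuitionistic case.

Suppose that a sentence with such a main operator belongs to $M$. It is persistent, so it belongs to $N$ whenever $(M,A)\sqsubseteq(N,B)$. The induction hypothesis then shows that it is true at $(M,A)$.

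Suppose that it does not belong to $M$. Lemma 4.4 with $F=D_A$ gives a witnessing extension $N$ that is fresh for $A$. By Lemma 4.7(3), $(N,A)$ is a successor of $(M,A)$. By the induction hypothesis, it witnesses that the sentence is false at $(M,A)$. $\square$

The next lemma is where partial links are needed.

**Lemma 4.9.** *The frame $W_\Lambda$ satisfies $(C_G)$ for every $G=(V,E)\in\mathcal S$.*

*Proof.* Let $w=(M,A)$, let $u_i\sqsupseteq w$ for $i\in V$, and put $D=D_M$.

**Choice of the anchors.** Each $S(u_i)$ is nonempty, upward closed and contained in $S(w)\subseteq{\uparrow}M$. By Lemma 4.4(4), we can choose $K_i\in S(u_i)$ such that $U_i:=\mathrm{tp}_D(K_i)$ is maximal. Each $U_i$ contains $p:=\mathrm{tp}_D(M)$.

Since $H(D)$ validates $\alpha_G$, Lemma 3.4 gives an edge $e$ and a prime filter $p'\supseteq p$ whose maximal extensions are exactly the $U_i$ with $i\in e$. Put $B=\{K_i\mid i\in e\}$.

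**Construction of $z$.** By Lemma 2.3 there is a Henkin model $Z$ with
$$D\subseteq D_Z,\qquad D_Z\cap D_B\subseteq D,\qquad\mathrm{tp}_D(Z)=p'.$$
In particular $M\le Z$. We show that $z:=(Z,B)$ is anchored.

Let $N\ge Z$ be fresh for $B$. Then $D_N\cap D_{K_i}=D$ for every $i\in e$. The filter $\mathrm{tp}_D(N)$ contains $p'$ and extends to a maximal filter, which must be $U_i$ for some $i\in e$. For this $i$ we have $N\rightsquigarrow K_i$. By Lemma 4.3, $N$ is compatible with $K_i$.

**Verification of $(C_G)$.** We have
$$S(z)\ \subseteq\ \bigcup_{i\in e}{\uparrow}K_i\ \subseteq\ \bigcup_{i\in e}S(u_i)\ \subseteq\ S(w),\tag{3}$$
and hence $w\sqsubseteq z$.

For each $i\in e$ we have $D_Z\cap D_{K_i}=D$ and $p'\subseteq U_i$, so $Z\rightsquigarrow K_i$. By Lemma 4.3, $Z$ and $K_i$ have a common extension, and it lies in $S(z)\cap S(u_i)$. Lemma 4.7(2) now gives (a).

If $z'\sqsupseteq z$, then $S(z')$ is a nonempty subset of $S(z)$. By (3) it meets some $S(u_i)$ with $i\in e$. Lemma 4.7(2) gives (b). $\square$

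We are ready for the **proof of Theorem 4.1**.

*Proof.* By Lemma 4.9 and Proposition 3.2, the frame $W_\Lambda$ validates $L_{\mathcal S}$ and $\tau L_{\mathcal S}$. Given a consistent pair $(\Gamma,\Delta)$ of countable sets, Lemma 2.2 provides a Henkin model $M$ containing $\Gamma$ and disjoint from $\Delta$. By Lemma 4.8, all of $\Gamma$ is true and all of $\Delta$ is false at $\widehat M$.

For the last assertion, view the Kripke model as a classical two-sorted structure of worlds and individuals. The conditions $(C_G)$ and the truth condition of each formula are first-order in this structure. So we may pass to a countable elementary substructure containing $\widehat M$ and the elements of $D_M$. $\square$

We can now count the complete logics. We use Erdős's theorem [5]: *for all $g$ and $k$ there is a finite graph of girth greater than $g$ and chromatic number greater than $k$.*

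**Theorem 4.10.** *There are $2^{\aleph_0}$ intermediate logics, and $2^{\aleph_0}$ normal modal logics between $S4$ and $S4.2$, whose least predicate extensions are pairwise distinct and strongly Kripke complete.*

*Proof.* Let $G_0$ be a triangle. Choose $G_{m+1}$ with chromatic number greater than that of $G_m$, and with girth greater than the number of vertices of each of $G_0,\dots,G_m$.

Let $l<m$. There is no homomorphism $G_m\to G_l$, by comparison of chromatic numbers. There is no homomorphism $G_l\to G_m$ either, because its image would be a forest and $G_l$ would be $2$-colourable.

For $I\subseteq\mathbb N$ put $\mathcal S_I=\{G_m\mid m\in I\}$. By Example 3 and Proposition 3.3 with its proof, $F_{G_m}$ validates $L_{\mathcal S_I}$ iff $m\notin I$. So the logics $L_{\mathcal S_I}$ have pairwise distinct classes of frames. The same then holds for their modal companions $\tau L_{\mathcal S_I}$ and for the predicate extensions of both. Theorem 4.1 and Example 1 conclude the proof. $\square$

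## 5. Hidden Branching

Our undecidability proof also needs a source of incomplete logics. We use the sentence
$$\theta:=\ \neg\forall x\,(\neg P(x)\vee\neg\neg P(x)).$$

**Lemma 5.1.** *If a world $w$ of an intuitionistic Kripke model forces $\theta$, then $w$ has arbitrarily large finite sets of pairwise incompatible successors.*

*Proof.* Every $w'\ge w$ has a successor at which some individual $a$ satisfies neither $\neg P(a)$ nor $\neg\neg P(a)$. So $w'$ has a successor forcing $P(a)$ and a successor forcing $\neg P(a)$, and these are incompatible. Now iterate. $\square$

The branching required by $\theta$ can be hidden from propositional axioms. The method is that of Ghilardi's presheaf countermodels [7]. Picture one world with three individuals, called true, false and undecided, and two counterpart functions that settle the undecided individual in opposite ways. We graft the unravelling of this structure onto a given frame.

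**Proposition 5.2.** *Let $Y$ be a poset with a finite set $T$ of maximal points, such that every point is below a member of $T$. Let $\mathbb B$ be a Heyting subalgebra of the algebra of up-sets of $Y$, containing $\{m\}$ for each $m\in T$. Suppose that $L$ is valid in $\mathbb B$ and in the fork, and that the propositional formula $\rho$ is not valid in $\mathbb B$. Then*
$$\theta\to\rho\notin QL\qquad\text{and}\qquad(\theta\to\rho)^\Box\notin Q\tau L .$$

*Proof.* It suffices to prove the second assertion.

**The model.** Obtain $W$ from $Y$ by replacing each $m\in T$ with a copy $\{m\}\times2^{<\omega}$ of the binary tree, ordered by the prefix relation $\preceq$. A point of $Y\setminus T$ lies below all of this copy if it was below $m$, and below none of it otherwise. The collapsing map $h:W\to Y$ is a surjective p-morphism.

The domain at points of $Y\setminus T$ is $\{0,1\}$. The domain at $(m,\sigma)$ is $\{0,1\}\cup\{a_\eta\mid\eta\preceq\sigma\}$. We make $P(1)$ true everywhere and $P(0)$ false everywhere. We make $P(a_\eta)$ true at $(m,\sigma)$ iff $\eta1\preceq\sigma$. Propositional variables are interpreted by pulling back along $h$ a valuation in $\mathbb B$ that refutes $\rho$. All other letters are false.

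All atoms persist, so this is also an intuitionistic model. Each world has a successor of the form $(m,\sigma)$, and there $\neg P(a_\sigma)\vee\neg\neg P(a_\sigma)$ fails. Hence $\theta$ is forced everywhere, while $\rho$ fails somewhere. It remains to show that the theorems of $Q\tau L$ hold in this model.

**Truth in the trees.** Give each individual at $(m,\sigma)$ a *status*. The individual $a_\sigma$ is undecided, and every other individual is true or false according to the value of $P$. We claim that, for fixed $m$, the truth value of a modal formula $\varphi(\bar a)$ at $(m,\sigma)$ depends only on the tuple of statuses of $\bar a$.

This is proved by induction on $\varphi$. The atomic and Boolean cases are clear. For quantifiers, all three statuses occur at every node. For $\Box$, the status tuples taken by $\bar a$ at successors of $(m,\sigma)$ are the current tuple, the tuple with all undecided entries made false, and the tuple with all undecided entries made true. These are determined by the current tuple.

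It follows that a sentence with parameters from the domain of $w=(m,\sigma)$ has constant truth value on each of
$$\{w\},\qquad{\uparrow}(m,\sigma0),\qquad{\uparrow}(m,\sigma1).$$
These sets are the fibres of a p-morphism from ${\uparrow}w$ onto the fork. Since the fork validates $\tau L$, every instance of a theorem of $\tau L$ is true at $w$.

**Truth below the trees.** Let $\mathbb B^*$ be the Boolean algebra of subsets of $Y$ generated by $\mathbb B$. It contains all subsets of $T$. Each $Z\in\mathbb B^*$ is a finite intersection of sets $(Y\setminus U_j)\cup U'_j$ with $U_j,U'_j\in\mathbb B$. Therefore $\Box Z=\bigcap_j(U_j\to U'_j)$ belongs to $\mathbb B$.

We claim that the truth set of each modal sentence with parameters in $\{0,1\}$ is $h^{-1}(Z)$ for some $Z\in\mathbb B^*$. The atomic and Boolean cases are clear, and the case of $\Box$ holds because $h$ is a p-morphism. The sentence $\forall x\,\varphi(x)$ agrees with $\varphi(0)\wedge\varphi(1)$ on $Y\setminus T$, and it is constant on each tree by the previous step. So its truth set arises from a member of $\mathbb B^*$ by modifying that member on $T$. The existential quantifier is dual.

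Now let $\alpha\in L$ and let $\varphi_1,\dots,\varphi_l$ be sentences with parameters in $\{0,1\}$. The truth set of $\Box\varphi_j$ is $h^{-1}(U_j)$ for some $U_j\in\mathbb B$. Hence the truth set of $\alpha^\Box(\varphi_1,\dots,\varphi_l)$ is $h^{-1}(\alpha(U_1,\dots,U_l))=W$.

Thus all instances of the axioms $\alpha^\Box$ hold at all worlds under all assignments. The axioms of $QS4$ have the same property, and the inference rules preserve it. So all theorems of $Q\tau L$ hold in the model, whereas $(\theta\to\rho)^\Box$ does not. $\square$

## 6. Undecidability

One can decide whether $IPC+\varphi$ is one of $IPC$, $KC$, $LC$, $CPC$. Indeed, these logics are decidable, and each of the last three is axiomatized by finitely many Jankov formulas [1]. So the classical examples alone could not support an undecidability proof. The new examples can.

**Theorem 6.1.** *No algorithm decides, given a propositional formula $\varphi$, whether $Q(IPC+\varphi)$ is Kripke complete. No algorithm decides, given a modal propositional formula $\varphi$, whether $Q(S4+\varphi)$ is Kripke complete. The same holds for strong Kripke completeness.*

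We follow the general scheme of Thomason and Chagrov (see [1, Ch. 17]). An axiom is arranged to collapse to a well-behaved one exactly when a given formula is derivable. Our starting point is Shehtman's theorem [15]: *there is a propositional formula $\gamma$ such that $L_0=IPC+\gamma$ is undecidable.*

We write $\gamma$ in variables from the list $p_1,p_2,\dots$. Let $\beta$ be any formula in $p_1,\dots,p_k$. Put $n=k+4$ and take new variables $q_0,\dots,q_{n-1}$ and $v_0,\dots,v_n$. Let $\rho$ be the axiom $\alpha_G$ of the complete graph $G$ on $\{0,\dots,n-1\}$, and put
$$r:=\bigvee_{i<n}\neg\neg q_i,\qquad s:=\bigvee_{i<n}\neg q_i .$$

For a formula $\psi$ in the variables $p_j$, let $\psi^r$ be the result of replacing each $p_j$ by $p_j\vee r$ and $\bot$ by $r$. Then $r\to\psi^r$ is in $IPC$, and $\psi\in IPC$ implies $\psi^r\in IPC$. Both facts hold because the elements above $r$ in a Heyting algebra form a Heyting algebra with the same $\wedge,\vee,\to$ and with bottom $r$.

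For a map $\pi:\{1,\dots,k\}\to\{0,\dots,n-1\}$, let $\beta_\pi$ be the result of substituting $\neg q_{\pi(j)}$ for $p_j$ in $\beta^r$. We define $\varphi_\beta$ as the conjunction of
$$\rho\vee(s\to\gamma^r),\tag{A1}$$
$$\bigwedge_\pi(s\to\beta_\pi)\to\rho,\tag{A2}$$
$$\rho\vee\Big(\bigwedge_{i<j\le n}\neg(v_i\wedge v_j)\to\bigvee_{i\le n}\neg v_i\Big).\tag{A3}$$
The formula $\varphi_\beta$ is computable from $\beta$, and $\rho\to\varphi_\beta$ is in $IPC$. Put $L_\beta=IPC+\varphi_\beta$.

**Lemma 6.2.** *If $\beta\in L_0$, then $L_\beta=IPC+\rho$.*

*Proof.* We need only derive $\rho$ in $L_\beta$. There are substitution instances $\gamma_1,\dots,\gamma_l$ of $\gamma$, in the variables $p_j$, such that $\gamma_1\wedge\dots\wedge\gamma_l\to\beta$ is in $IPC$. Hence $\gamma_1^r\wedge\dots\wedge\gamma_l^r\to\beta^r$ is in $IPC$.

If $\gamma_i$ is obtained by substituting $\psi_j$ for $p_j$, then $\gamma_i^r$ is equivalent to the result of substituting $\psi_j^r$ for $p_j$ in $\gamma^r$. So (A1) yields $\rho\vee(s\to\gamma_i^r)$ for each $i$, and therefore $\rho\vee(s\to\beta^r)$.

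Substituting $\neg q_{\pi(j)}$ for $p_j$ leaves $\rho$ and $s$ unchanged and gives $\rho\vee(s\to\beta_\pi)$. Taking the conjunction over all $\pi$ and applying (A2), we obtain $\rho$. $\square$

**Lemma 6.3.** *If $\beta\notin L_0$, then there are $Y$ and $\mathbb B$ as in Proposition 5.2 such that $\mathbb B$ validates $L_\beta$ and refutes $\rho$.*

*Proof.* By the Stone representation of the Lindenbaum algebra of $L_0$, there are a poset $X$ and a Heyting algebra $\mathbb A$ of up-sets of $X$ validating $\gamma$, together with $P_1,\dots,P_k\in\mathbb A$ such that $\beta(P_1,\dots,P_k)\ne X$.

**Construction of $Y$ and $\mathbb B$.** Add to $X$ a least element $o$ and $n$ new maximal points $m_0,\dots,m_{n-1}$. For $x\in X$ we put
$$x<m_j\quad\text{iff}\quad j>k,\ \text{ or }\ 1\le j\le k\text{ and }x\notin P_j .$$
This defines a poset $Y$, because the $P_j$ are up-sets. Its maximal points are exactly the $m_j$. Each non-maximal point is below at least three of them, and $o$ is the only point below all of them.

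Let $\mathbb B$ consist of the up-sets $U$ of $Y$ with $U\cap X\in\mathbb A$. It is a bounded sublattice containing each $\{m_j\}$. It is closed under implication, because
$$(U\to U')\cap X=\big((U\cap X)\to_{\mathbb A}(U'\cap X)\big)\ \cap\bigcap_{m_j\in U\setminus U'}\{x\in X\mid x\not<m_j\},$$
and each set in the last intersection is $X$, $P_j$ or $\emptyset$.

**Refutation of $\rho$.** Interpret $q_i$ as $\{m_i\}$. A point forcing $\neg\neg(q_i\vee q_j)$ is below at most two maximal points, so it is itself maximal. Hence every $\chi_{\{i,j\}}$ is true everywhere. But $s$ fails at $o$, so $\rho$ fails at $o$.

**Validity of $\varphi_\beta$.** Take any valuation in $\mathbb B$. Since $\varphi_\beta$ is true wherever $\rho$ is, we may assume that $\rho$ fails somewhere.

Let $y$ be any point that forces all the $\chi_{\{i,j\}}$ and does not force $s$. Each $q_i$ is true at some maximal point above $y$. No such point forces two distinct variables $q_i,q_j$, since $\chi_{\{i,j\}}$ would fail there. There are $n$ variables and $n$ maximal points. So $y=o$, and there is a permutation $\nu$ such that $m_{\nu(i)}$ is the unique maximal point forcing $q_i$. Consequently:

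- $\rho$ fails only at $o$;
- $\neg q_i$ is true exactly at the points not below $m_{\nu(i)}$;
- $s$ is true exactly on $Y\setminus\{o\}$;
- $r$ is true exactly at the maximal points.

The maximal points force every formula $\psi^r$. An induction on $\psi$ then shows that a point $x\in X$ forces $\psi^r$ in $Y$ iff it forces $\psi$ in $X$ under the restricted valuation. This restricted valuation takes values in $\mathbb A$.

We check the three conjuncts at $o$. Since $\mathbb A$ validates $\gamma$, the formula $\gamma^r$ is true on $Y\setminus\{o\}$, which gives (A1).

For (A2), choose $\pi(j)=\nu^{-1}(j)$. The truth set of $\neg q_{\pi(j)}$ meets $X$ in $P_j$. So $\beta_\pi$ fails at some point of $X$, and $s$ is true there. The premise of (A2) therefore fails at $o$, while its conclusion holds at all other points.

Finally, suppose that a point forces all the $\neg(v_i\wedge v_j)$. Each maximal point above it forces at most one of the $n+1$ variables $v_i$. So one of these variables is forced at none of those maximal points, and the point forces its negation. This gives (A3). $\square$

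**Lemma 6.4.** *The formulas $\theta\to\rho$ and $(\theta\to\rho)^\Box$ are valid in every predicate Kripke frame whose underlying frame validates $L_\beta$.*

*Proof.* It suffices to treat $\theta\to\rho$. Suppose that a world $w$ forces $\theta$ but not $\rho$. By Lemma 5.1, it has pairwise incompatible successors $u_0,\dots,u_n$. Keep the interpretation of the $q_i$ and interpret $v_i$ as ${\uparrow}u_i$. Both disjuncts of (A3) then fail at $w$, so the frame does not validate $L_\beta$. $\square$

These lemmas give the **proof of Theorem 6.1**.

*Proof.* If $\beta\in L_0$, then $QL_\beta$ and $Q\tau L_\beta$ are strongly Kripke complete, by Lemma 6.2 and Theorem 4.1.

Suppose that $\beta\notin L_0$. The fork validates $\rho$ by Example 1, so it validates $L_\beta$. By Lemma 6.3 and Proposition 5.2, we have $\theta\to\rho\notin QL_\beta$ and $(\theta\to\rho)^\Box\notin Q\tau L_\beta$. By Lemma 6.4, both logics are Kripke incomplete.

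Since $L_\beta=IPC+\varphi_\beta$ and $\tau L_\beta=S4+\varphi_\beta^\Box$, a decision procedure for any of the problems in the statement would decide $L_0$. $\square$

## 7. Conclusion and Further Developments

Counterpart relations are usually employed to enlarge Kripke semantics. We have used them to construct ordinary Kripke models. This shows that the logics with a Kripke complete least predicate extension form a set of the size of the continuum, and that they admit no effective criterion. We have not obtained a structural description of this set, and several questions remain.

1. All our new intermediate examples lie below $KC$, and the modal ones lie below $S4.2$. Anchors control which worlds are compatible, so they carry no information in directed frames. We do not know whether any logic strictly between $KC$ and $LC$, or between $S4.2$ and $S4.3$, has a Kripke complete least predicate extension.

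2. The world $z$ of Lemma 4.9 is linked to its anchors but need not lie below them. Axioms that ask for a world below prescribed worlds, such as the full Kreisel–Putnam axiom, would require total links. They are beyond the reach of the construction.

3. Our reduction embeds a recursively enumerable problem into Kripke completeness. The exact complexity of the problems in Theorem 6.1 is left open.

4. Freshness is essential in Definition 4.6, so the method depends on expanding domains. It would be interesting to know which logics $QL_{\mathcal S}$ remain complete when the constant domain axiom is added.

## References

[1] A. Chagrov and M. Zakharyaschev. *Modal Logic*. Oxford Logic Guides 35. Oxford University Press, 1997.

[2] G. Corsi. Completeness theorem for Dummett's LC quantified and some of its extensions. *Studia Logica*, 51:317–335, 1992.

[3] G. Corsi. Quantified modal logics of positive rational numbers and some related systems. *Notre Dame J. Formal Logic*, 34:263–283, 1993.

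[4] G. Corsi and S. Ghilardi. Directed frames. *Arch. Math. Logic*, 29:53–67, 1989.

[5] P. Erdős. Graph theory and probability. *Canad. J. Math.*, 11:34–38, 1959.

[6] D. M. Gabbay, V. B. Shehtman and D. P. Skvortsov. *Quantification in Nonclassical Logic, Vol. 1*. Elsevier, 2009.

[7] S. Ghilardi. Incompleteness results in Kripke semantics. *J. Symbolic Logic*, 56:517–538, 1991.

[8] S. Ghilardi. Quantified extensions of canonical propositional intermediate logics. *Studia Logica*, 51:195–214, 1992.

[9] S. Ghilardi and J. Marquès. First-order modal logic via logical categories. arXiv:2504.02985, 2025.

[10] S. Ghilardi and G. C. Meloni. Modal and tense predicate logic: models in presheaves and categorical conceptualization. In *Categorical Algebra and its Applications*, Lecture Notes in Math. 1348, pages 130–142. Springer, 1988.

[11] M. Makkai and G. E. Reyes. *First Order Categorical Logic*. Lecture Notes in Math. 611. Springer, 1977.

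[12] L. L. Maksimova. On maximal intermediate logics with the disjunction property. *Studia Logica*, 45:69–75, 1986.

[13] H. Ono. A study of intermediate predicate logics. *Publ. RIMS Kyoto Univ.*, 8:619–649, 1972/73.

[14] H. Ono. Some problems in intermediate predicate logics. *Reports on Mathematical Logic*, 21:55–67, 1987.

[15] V. B. Shehtman. An undecidable superintuitionistic propositional calculus. *Dokl. Akad. Nauk SSSR*, 240:549–552, 1978.

[16] V. Shehtman. On Kripke completeness of modal predicate logics around quantified K5. *Ann. Pure Appl. Logic*, 174:103202, 2023.

[17] V. Shehtman. Completeness for modal predicate logics. Slides, Logic Online Seminar, Moscow, 23 September 2024.

[18] T. Shimura. Kripke completeness of some intermediate predicate logics with the axiom of constant domain and a variant of canonical formulas. *Studia Logica*, 52:23–40, 1993.

[19] T. Shimura. On completeness and incompleteness of intermediate and modal predicate logics with respect to Kripke semantics (in Japanese). *RIMS Kôkyûroku*, 927:104–115, 1995.

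[20] D. Skvortsov. An incompleteness result for predicate extensions of intermediate propositional logics. In *Advances in Modal Logic, Vol. 4*, pages 461–474. King's College Publications, 2003.
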